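\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\dist{\operatorname{dist}}
\def\rad{\operatorname{rad}}

\title{Rotor Aggregation and the Green Distance on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the limit shape universality conjecture, internal diffusion limited aggregation, the divisible sandpile, and rotor aggregation grow asymptotically the same cluster on a given graph. We disprove it for Cayley graphs. For every $K$, there are a Cayley graph and initial rotors such that, for all large $n$, the rotor cluster of $n$ particles reaches farther than the clusters of $n^K$ particles in the other two models. On a nonamenable Cayley graph of degree $d$ with a given spectral gap, the radius of a rotor cluster is $O(d\ln n)$, and our examples attain this order. In contrast, on every non-elementary hyperbolic group and for all rotors, the rotor cluster and the divisible sandpile coincide, up to a bounded error, with the ball of radius $\ln n$ in the Green distance.
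\end{abstract}

\section{Introduction}

Three basic models describe the growth of a cluster fed from one vertex of a graph. In \emph{internal diffusion limited aggregation} (IDLA) \cite{DF91}, particles perform random walks until they find a vacant vertex. In \emph{rotor aggregation}, the random steps are replaced by deterministic ones: each vertex serves its neighbors in a cyclic order. In the \emph{divisible sandpile}, each vertex keeps one unit of a continuous mass and shares the excess equally among its neighbors.

On the Euclidean lattices, all three clusters are asymptotically balls. This was proved by Lawler, Bramson, and Griffeath \cite{LBG92} for IDLA and by Levine and Peres \cite{LP09} for the other two models, with arbitrary initial rotors. The models also have a common scaling limit when there are several sources \cite{LP10}. Similar agreement has been found on the comb \cite{HS12} and on the Sierpi\'nski gasket \cite{CHST20,CK20}. These results support the expectation, known as \emph{limit shape universality}, that the three models have the same asymptotic shape on every graph (see \cite{CK20} and the survey \cite{SH21}). The conjecture is usually stated informally. We test it against a weak consequence: the Hausdorff distance between the clusters of $n$ particles should be small compared with their radii.

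For groups of exponential growth, Blach\`ere and Brofferio \cite{BB07} showed that IDLA clusters are asymptotically balls in the \emph{Green distance}, the negative logarithm of the hitting probability. So on such groups the conjecture predicts that rotor clusters are Green balls too. This holds on regular trees, where Landau and Levine \cite{LL09} obtained exact balls from acyclic rotor configurations.

We show that the prediction is false in general and true for hyperbolic groups. Sections~\ref{s_not} and~\ref{s_pre} introduce the models and collect estimates valid on all nonamenable groups. Section~\ref{s_counter} gives the counterexample (Theorem~\ref{t_counter}). In it, all vertices use the same cyclic order of the generators, and only the initial positions of the rotors vary. In Section~\ref{s_upper}, we prove that its dependence on the degree and on $n$ is the largest possible (Theorem~\ref{t_upper}). Section~\ref{s_hyp} establishes a shape theorem with bounded error for all rotors on all non-elementary hyperbolic groups (Theorem~\ref{t_hyp}). In Section~\ref{s_ex}, the two kinds of behavior are compared on a pair of similar groups.

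\section{Notation}
\label{s_not}

Let $\Gamma$ be a group with identity $o$ and a finite symmetric generating set $S\not\ni o$, and let $d=|S|$. In the Cayley graph, $x\sim y$ if $x^{-1}y\in S$. The shortest path distance is denoted by $\dist$. We write $|x|=\dist(o,x)$ and $\rad B=\max_{x\in B}|x|$. By $\bar B$ we denote the union of $B$ and the set of its neighbors, and by $\one_B$ the indicator of~$B$.

Let $P$ be the transition matrix of the simple random walk and $\rho$ its norm on $\ell^2(\Gamma)$. Throughout, $\Gamma$ is nonamenable, which by Kesten's theorem means that $\rho<1$ (see \cite[Section~12]{Woess00}). Set $\lambda=\ln(1/\rho)$ and
\[
g(x,y)=\sum_{k=0}^\infty P^k(x,y),\qquad g(x,B)=\sum_{y\in B}g(x,y),\qquad g_0=g(o,o)\ge1 .
\]
The Green function $g$ is symmetric and invariant under left translations. The letters $C,c,C_1,C_2,\ldots$ stand for positive constants depending only on $\Gamma$ and $S$. The values of $C$ and $c$ may change from one occurrence to another.

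\begin{defin}[\cite{BB07}]
The \emph{Green distance} is $\delta(x,y)=-\ln\bigl(g(x,y)/g_0\bigr)$. We write $\delta(x)=\delta(o,x)$ and call $W(r)=\{x:\delta(x)\le r\}$ the \emph{Green ball} of radius~$r$.
\end{defin}

The ratio $g(x,y)/g_0$ is the probability that the walk started at $x$ ever hits $y$, and $\delta$ is a metric. In the terminology of Chebotarev \cite{Che12}, it is the walk distance with parameter $1/d$.

We now define the models. In IDLA and in rotor aggregation, $n\ge2$ particles start from $o$ one after another. Each stops at the first vacant vertex it visits and occupies it. In IDLA, the particles follow independent simple random walks, and the occupied set is denoted by $I_n$. In rotor aggregation, every vertex carries a \emph{rotor}, that is, a cyclic order of its $d$ edges together with an initial edge. Successive particles leaving the vertex use these edges in turn, beginning with the initial one. The occupied set is denoted by $R_n$.

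In the divisible sandpile, mass $n$ is placed at $o$. In each round, every vertex holding more than one unit divides the excess equally among its neighbors. The set of vertices that have emitted mass is connected and has at most $n$ elements. The total mass emitted by $x$ is nondecreasing in time and is at most $n\,g(o,x)$, so the process converges. The set of vertices with limiting mass $1$ is denoted by~$D_n$.

The following notion covers both deterministic models.

\begin{defin}
\label{d_dep}
Let $f$ be a finitely supported nonnegative function on the ordered pairs of neighbors. Set
\begin{equation}
\label{e_bal}
u(x)=\sum_{y\sim x}f(x,y),\qquad
m(x)=n\one_{\{o\}}(x)+\sum_{y\sim x}f(y,x)-u(x),
\end{equation}
and $A=\{x:u(x)>0\}$. We call $f$ an \emph{aggregation of mass $n$} if

(i) $0\le m\le1$, and $m=1$ on $A$;

(ii) $|f(x,y)-u(x)/d|\le1$ for all $x\sim y$.

\noindent
The function $u$ is the \emph{odometer} of $f$, and $\{x:m(x)=1\}$ is its \emph{cluster}.
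\end{defin}

If $f(x,y)$ is the total number of particles, or the total mass, sent from $x$ to $y$, then rotor aggregation and the divisible sandpile are aggregations with clusters $R_n$ and $D_n$, respectively. For every aggregation, $\sum_xm(x)=n$, whence $|A|\le n$. Furthermore, $o\in A$ because $n\ge2$, and $m$ vanishes outside $\bar A$. Thus the cluster lies between $A$ and $\bar A$.

\section{The odometer and the Green distance}
\label{s_pre}

We begin with two standard consequences of the inequality $\rho<1$.

\begin{lemma}
\label{l_green}
For all $x,y\in\Gamma$,
\begin{equation}
\label{e_qi}
\lambda\dist(x,y)+\ln(1-\rho)\le\delta(x,y)\le\dist(x,y)\ln d .
\end{equation}
For every $x$, every finite nonempty set $B$, and every $k\ge0$,
\begin{equation}
\label{e_occ}
\sum_{y\in B}P^k(x,y)\le\rho^k\sqrt{|B|},\qquad
g(x,B)\le C(1+\ln|B|).
\end{equation}
\end{lemma}

\begin{proof}
We have $P^k(x,y)\le\rho^k$, and $P^k(x,y)=0$ for $k<\dist(x,y)$. Hence
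\begin{equation}
\label{e_gup}
g(x,y)\le\rho^{\dist(x,y)}/(1-\rho),
\end{equation}
which gives the lower bound in \eqref{e_qi}. The upper bound holds since the walk follows a given shortest path from $x$ to $y$ with probability $d^{-\dist(x,y)}$.

The first inequality in \eqref{e_occ} is $(P^k\one_B)(x)\le\|P^k\one_B\|_2$ combined with $\|P\|=\rho$. To obtain the second, sum the first over $k\ge(2\lambda)^{-1}\ln|B|$ and bound each earlier term by~$1$.
\end{proof}

The next lemma is a form of the comparison between the odometer and the Green function used in \cite{LP09,LP10}.

\begin{lemma}
\label{l_odo}
For every aggregation of mass $n$ and every $x\in\Gamma$,
\begin{gather}
\label{e_sub}
u(x)\le Pu(x)+n\one_{\{o\}}(x)+d\,\one_A(x),\\
\label{e_odo}
|u(x)-n\,g(o,x)|\le(d+1)\,g(x,\bar A)\le C\ln n .
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e_bal},
\[
u-Pu=n\one_{\{o\}}+\xi,\qquad\text{where}\quad
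\xi(x)=-m(x)+\sum_{y\sim x}\bigl(f(y,x)-u(y)/d\bigr).
\]
The function $\xi$ vanishes outside $\bar A$ and satisfies $-(d+1)\le\xi\le d$. This gives \eqref{e_sub} on $A$; outside $A$ its left side is zero. All these functions have finite support, and $g$ is the matrix of $(I-P)^{-1}$. Therefore $u(x)=n\,g(o,x)+\sum_yg(x,y)\xi(y)$. Now \eqref{e_odo} follows from \eqref{e_occ} and $|\bar A|\le(d+1)n$.
\end{proof}

In particular, \eqref{e_odo} shows that both $R_n$ and $D_n$ contain $W(\ln n-\ln\ln n-C)$. For the divisible sandpile and IDLA, outer bounds are also easy.

\begin{lemma}
\label{l_out}
We have $D_n\subseteq W(\ln n+\ln g_0)$ and $\rad D_n\le\lambda^{-1}\ln\bigl(n/(1-\rho)\bigr)$. Almost surely, $\rad I_n\le2\lambda^{-1}\ln n+1$ for all large $n$.
\end{lemma}

\begin{proof}
For the divisible sandpile, $\xi=-m\le0$ in the preceding proof, so $u\le n\,g(o,\cdot)$. If $x\in D_n$ and $x\ne o$, then $1\le Pu(x)\le n\,g(o,x)$, because $g(o,\cdot)$ is harmonic at $x$. Together with \eqref{e_gup}, this proves the assertions on $D_n$.

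Particle number $i+1$ in IDLA makes more than $k$ steps only if its walk is in $I_i$ at time $k$. The walk is independent of $I_i$, so by \eqref{e_occ} this has probability at most $\rho^k\sqrt i$. For $k=\lceil2\lambda^{-1}\ln i\rceil$ the bound is at most $i^{-3/2}$. It remains to apply the Borel--Cantelli lemma.
\end{proof}

Thus, on every nonamenable group, $D_n$ is the Green ball of radius $(1+o(1))\ln n$, and $R_n$ contains such a ball. The question is whether $R_n$ can extend much farther.

\section{A counterexample to universality}
\label{s_counter}

Fix an integer $h\ge1$ and put $q=2h+1$. Let $F_2$ be the free group on $a$ and $b$, and let $t$ be the generator of the second factor of $F_2\times\Z$. Consider
\begin{equation}
\label{e_group}
\Gamma=F_2\times\Z\times\Z_q,\qquad
S=\{a^{\pm1},b^{\pm1},t^{\pm1}\}\times\Z_q .
\end{equation}
The set $S$ is symmetric and generates $\Gamma$. The Cayley graph has degree $d=6q$ and no multiple edges. Order $S$ cyclically in six blocks, the block of $s\in\{a^{\pm1},b^{\pm1},t^{\pm1}\}$ being $(s,0),(s,1),\ldots,(s,q-1)$. All rotors will use this order.

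\begin{thm}
\label{t_counter}
On the Cayley graph \eqref{e_group}, the initial edges of the rotors can be chosen, independently of $n$, so that for all large $n$,
\[
\rad R_n\ge\frac h4\ln n .
\]
On the other hand, for all large $n$, $\rad D_n<11\ln n$ and, almost surely, $\rad I_n<22\ln n$.
\end{thm}

The rotors will direct particles into streams. A stream weakens as it advances, since the vertices it passes absorb particles. However, the free group provides exponentially many streams, and merging them in pairs restores their strength.

\begin{proof}
The matrix $P$ is the tensor product of the transition matrix on $F_2\times\Z$ and the averaging operator on $\Z_q$. The adjacency operators of the $4$-regular tree and of $\Z$ have norms $2\sqrt3$ and $2$. Hence $\rho\le(1+\sqrt3)/3$ and $\lambda^{-1}<10.7$. The bounds for $D_n$ and $I_n$ follow from Lemma~\ref{l_out}.

For $v\in F_2\times\Z$, call $\{v\}\times\Z_q$ the \emph{fiber} of $v$. We say that $v$ \emph{points to} $vs$, and write $v\to vs$, if every rotor in the fiber of $v$ has initial edge $(s,0)$. Let $U(v)$ be the minimum of the odometer on the fiber of~$v$.

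Suppose that $v\to vs$ and put $j=\min\{U(v),q\}$. Every vertex in the fiber of $v$ has used the edges $(s,0),\ldots,(s,j-1)$. So each vertex $(vs,i)$ has received a particle from each of $(v,i),(v,i-1),\ldots,(v,i-j+1)$. A vertex keeps at most one particle. Consequently, for every $v'\in F_2\times\Z$,
\begin{equation}
\label{e_pass}
U(v')\ge\sum_{v\to v'}\min\{U(v),q\}-1 .
\end{equation}

For every $\ell\ge1$ and every word $w$ of length $j\in\{0,\ldots,\ell\}$ in the letters $a$ and $b$ (without inverses), define the \emph{column}
\[
T(\ell,w)=\bigl\{(a^\ell bw,z):\ (\ell-j)h\le z\le(\ell-j+1)h\bigr\}\subset F_2\times\Z .
\]
Its \emph{bottom} and \emph{top} are the elements with the smallest and the largest $z$. The word $a^\ell bw$ determines $\ell$ and $w$, so the columns are disjoint. Let every element $v$ of a column, except for the top, point to $vt$. If $w=w's$ with $s\in\{a,b\}$, let the top $v$ of $T(\ell,w)$ point to $vs^{-1}$. This is the bottom of $T(\ell,w')$. All remaining initial edges are arbitrary.

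Call a column \emph{fed} if $U\ge q$ at its bottom. Applying \eqref{e_pass} $h$ times shows that $U\ge q-h=h+1$ at the top of a fed column. If $T(\ell,wa)$ and $T(\ell,wb)$ are both fed, then \eqref{e_pass} gives $U\ge2(h+1)-1=q$ at the bottom of $T(\ell,w)$. So this column is fed as well.

Now take $\ell=\lfloor\frac14\ln n\rfloor$ and let $w$ have length $\ell$. The bottom of $T(\ell,w)$ is $(a^\ell bw,0)$, which is at distance $2\ell+1$ from the identity of $F_2\times\Z$. Therefore every vertex $x$ in its fiber satisfies
\[
g(o,x)\ge P^{2\ell+1}(o,x)\ge q^{-1}6^{-(2\ell+1)}\ge(6q)^{-1}n^{-0.9},
\]
where we have used $\frac12\ln6<0.9$. By \eqref{e_odo}, $u(x)\ge(6q)^{-1}n^{0.1}-C\ln n$, which exceeds $q$ for all large $n$. Hence all columns $T(\ell,w)$ with $w$ of length $\ell$ are fed.

By downward induction on the length of $w$, the column of the empty word is fed. The fiber of its top $(a^\ell b,(\ell+1)h)$ then lies in $R_n$. Thus $\rad R_n\ge(\ell+1)h\ge\frac h4\ln n$.
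\end{proof}

\begin{corol}[of Theorem~\ref{t_counter}]
\label{c_counter}
For every integer $K\ge2$, there are a Cayley graph and rotors such that almost surely, for all large $n$,
\[
\rad R_n>\max\{\rad D_{n^K},\ \rad I_{n^K}\},
\]
and the Hausdorff distance from $R_n$ to each of $D_n$ and $I_n$ is at least $(1-1/K)\rad R_n$.
\end{corol}

\begin{proof}
Take $h=88K$. Then $\rad R_n\ge22K\ln n$, which gives the first assertion. The Hausdorff distance between two finite sets is at least the difference of their radii, which gives the second.
\end{proof}

The first assertion shows that the disagreement is not a matter of timing. Even with polynomially more particles, the other two clusters do not contain~$R_n$.

\section{The largest radius of a rotor cluster}
\label{s_upper}

In Theorem~\ref{t_counter}, the spectral gap $1-\rho$ is bounded below independently of $h$, while $\rad R_n\ge\frac{d-6}{48}\ln n$. For a given gap, this order cannot be exceeded.

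\begin{thm}
\label{t_upper}
On every nonamenable Cayley graph, for all rotors and all $n\ge2$,
\[
\rad R_n\le1+\frac{12\,d}{1-\rho}\,\ln(3n).
\]
\end{thm}

\begin{proof}
We use exponential weights, as in the Combes--Thomas estimate \cite{CT73}. Let $\gamma=1-\rho$ and $\eta=\gamma/(12d)$. Fix $x_0\in A$ and set
\[
\psi(x)=e^{-\eta\dist(x_0,x)},\qquad M=\sum_{x\in A}\psi(x)^2\ge1 .
\]
For $x\sim y$ we have $\psi(x)\le e^\eta\psi(y)$. So \eqref{e_sub} implies
\[
0\le\psi u\le e^\eta P(\psi u)+n\psi(o)\one_{\{o\}}+d\,\psi\one_A .
\]
Since $e^\eta\rho\le e^{-3\gamma/4}\le1-\gamma/2$, taking norms yields
\begin{equation}
\label{e_CT}
\|\psi u\|_2\le\frac2\gamma\bigl(n\psi(o)+d\sqrt M\bigr).
\end{equation}

Next, multiply the second identity in \eqref{e_bal} by $\psi^2$ and sum over $\Gamma$. Using $e^{2\eta}-1\le3\eta$ and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
M\le\sum_xm(x)\psi(x)^2
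&=n\psi(o)^2+\sum_x\sum_{y\sim x}f(x,y)\bigl(\psi(y)^2-\psi(x)^2\bigr)\\
&\le n\psi(o)^2+3\eta\sum_{x\in A}u(x)\psi(x)^2
\le n\psi(o)^2+3\eta\sqrt M\,\|\psi u\|_2 .
\end{align*}
Substituting \eqref{e_CT} gives
\[
M\le n\psi(o)^2+\frac{n\psi(o)\sqrt M}{2d}+\frac M2 .
\]
As $\psi(o)\le1\le\sqrt M$, it follows that $1\le\sqrt M\le3n\psi(o)$. Hence $|x_0|\le\eta^{-1}\ln(3n)$. Finally, $R_n\subseteq\bar A$.
\end{proof}

\section{The shape theorem on hyperbolic groups}
\label{s_hyp}

In this section, $\Gamma$ is a non-elementary Gromov hyperbolic group and $S$ is an arbitrary finite symmetric generating set. Such a group is nonamenable.

\begin{thm}
\label{t_hyp}
There is a constant $C$ such that the cluster of every aggregation of mass $n\ge2$ contains $W(\ln n-C)$ and is contained in $W(\ln n+C)$. In particular, this holds for $D_n$ and, whatever the rotors, for $R_n$.
\end{thm}

We use three known facts. There is a constant $\kappa$ with the following properties, where geodesics are shortest paths in the Cayley graph.
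\begin{itemize}
\item[(H1)] Each side of a geodesic triangle contains a vertex at distance at most $\kappa$ from each of the other two sides \cite[Chapter~III.H.1]{BH99}.
\item[(H2)] If a geodesic and a path of length at most $j$, $j\ge1$, have the same endpoints, then every vertex of the geodesic is at distance at most $\kappa(1+\ln j)$ from a vertex of the path \cite[Proposition~III.H.1.6]{BH99}.
\item[(H3)] If $p$ lies on a geodesic from $x$ to $y$, then $\delta(x,p)+\delta(p,y)\le\delta(x,y)+\kappa$. This is Ancona's inequality \cite{Ancona88}; see also \cite[Section~27]{Woess00} and \cite{BHM11}.
\end{itemize}
We call a vertex $p$ provided by (H1) a \emph{center} of the triangle. By (H3) and \eqref{e_qi}, any two corners $x,y$ of the triangle satisfy
\begin{equation}
\label{e_center}
\delta(x,p)+\delta(p,y)\le\delta(x,y)+C .
\end{equation}

Two lemmas precede the proof of Theorem~\ref{t_hyp}. The first sharpens \eqref{e_occ} near the boundary of a Green ball.

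\begin{lemma}
\label{l_depth}
If $x\in W(r)$, then $g(x,W(r))\le C(1+r-\delta(x))$.
\end{lemma}

\begin{proof}
By \eqref{e_qi}, $\ln|W(s)|\le C(1+s)$ for $s\ge0$. So \eqref{e_occ} gives
\begin{equation}
\label{e_ball}
g(o,W(s))\le C(1+s).
\end{equation}
Put $s=r-\delta(x)$ and fix a geodesic $[o,x]$. For $y\in W(r)$, choose a center $p\in[o,x]$ of a triangle with corners $o,x,y$. By \eqref{e_center},
\[
\delta(p,y)\le r-\delta(p)+C\le s+\delta(x,p)+C,\qquad
g(x,y)\le Ce^{-\delta(x,p)}g(p,y).
\]
Group the vertices $y$ according to $p$. Translation invariance and \eqref{e_ball} yield
\[
g(x,W(r))\le C\sum_{p\in[o,x]}e^{-\delta(x,p)}\bigl(1+s+\delta(x,p)\bigr).
\]
The geodesic has at most one vertex at each distance from $x$. By \eqref{e_qi}, the sum is at most $C(1+s)$.
\end{proof}

The second lemma says that only polynomially many vertices of a Green ball can supply a given outside vertex along short paths. This rules out the merging of streams used in Section~\ref{s_counter}.

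\begin{lemma}
\label{l_poly}
Let $x_0\notin W(r)$ and $j\ge1$. Let $Y_j$ be the set of all $y\in W(r)$ that are joined to $x_0$ by a path of length at most $j$ whose other vertices lie outside $W(r)$. Then $|Y_j|\le Cj^{C}$.
\end{lemma}

\begin{proof}
Every $y\in Y_j$ has a neighbor outside $W(r)$, so $\delta(y)>r-\ln d$. Therefore any two vertices $y,y'\in Y_j$ are joined by a path of length at most $2j$ on which $\delta>r-\ln d$. Take a triangle with corners $o,y,y'$ and a center $p$ on its side $[y,y']$. By (H2) and \eqref{e_qi}, $\delta(p)\ge r-C(1+\ln j)$. Then \eqref{e_center} gives
\[
\delta(p,y)\le\delta(y)-\delta(p)+C\le C(1+\ln j),
\]
and the same bound holds for $\delta(p,y')$. By \eqref{e_qi}, $\dist(y,y')\le C(1+\ln j)$. A set of this diameter has at most $Cj^C$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_hyp}]
Put $r=\ln n$. Let $x_0$ maximize $\delta$ on $A$ and set $\ell=\delta(x_0)-r$. We first show that $\ell\le C$. For this purpose we may assume that $\ell\ge8\ln d$; in particular, $\ell>e$.

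\smallskip
\emph{Step 1: a rough bound on the odometer.}
We have $\bar A\subseteq W(r+\ell+\ln d)$. By \eqref{e_odo} and Lemma~\ref{l_depth}, every $x\in A$ with $\delta(x)>r-\ln d$ satisfies
\begin{equation}
\label{e_rough}
u(x)\le g_0d+C(1+\ell+2\ln d)\le L,\qquad\text{where }L=C_1\ell,\ C_1\ge1 .
\end{equation}

\smallskip
\emph{Step 2: the cluster is thin near $x_0$.}
For $j\ge0$, let $V_j$ be the set of vertices joined to $x_0$ by a path of length at most $j$ inside $A\setminus W(r)$, and let $v_j=|V_j|$. Then $m=1$ on $V_j$ and $o\notin V_j$. Summing the second identity in \eqref{e_bal} over $V_j$ shows that $v_j$ does not exceed the total amount sent into $V_j$ from outside. Every vertex of $A\setminus V_j$ adjacent to $V_j$ belongs either to $V_{j+1}\setminus V_j$ or to the set $Y_{j+1}$ of Lemma~\ref{l_poly}. Hence
\begin{equation}
\label{e_flux}
v_j\le\sum_{y\in V_{j+1}\setminus V_j}u(y)+\sum_{y\in Y_{j+1}}u(y).
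\end{equation}
By \eqref{e_rough}, $v_j\le L(v_{j+1}-v_j+|Y_{j+1}|)$. With $\theta=L/(L+1)$, this reads
\[
v_j\le\theta\,(v_{j+1}+|Y_{j+1}|).
\]
The sequence $(v_j)$ is bounded by $n$, so iteration and Lemma~\ref{l_poly} give
\[
v_j\le\sum_{i\ge1}\theta^i\,|Y_{j+i}|\le C(j+L)^C .
\]
Set $J=\lfloor\ell/(4\ln d)\rfloor\ge2$. We conclude that
\begin{equation}
\label{e_thin}
v_{2J}\le\ell^{\,C_2}.
\end{equation}

\smallskip
\emph{Step 3: a better bound on the odometer.}
By \eqref{e_qi}, all vertices within distance $2J+1$ of $x_0$ lie outside $W(r)$. Start a simple random walk $(X_k)$ at $x\in V_J$ and let $\tau$ be its first exit time from $V_{2J}$. On $V_{2J}$, inequality \eqref{e_sub} reads $u\le Pu+d$. So by optional stopping,
\[
u(x)\le\mathbb E\,u(X_\tau)+d\,\mathbb E\tau .
\]
By \eqref{e_occ} and \eqref{e_thin}, $\mathbb E\tau\le g(x,V_{2J})\le C\ln\ell$.

If $u(X_\tau)>0$, then $X_\tau\in A\setminus W(r)$, and so $X_\tau\in V_{J+\tau}$. Since $X_\tau\notin V_{2J}$, this forces $\tau>J$. By \eqref{e_occ}, the event $\tau>J$ has probability at most $\rho^J\sqrt{v_{2J}}$. Using \eqref{e_rough} and \eqref{e_thin}, we obtain
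\begin{equation}
\label{e_fine}
u(x)\le L\rho^J\ell^{\,C_2/2}+C\ln\ell\le C_3\ln\ell,\qquad x\in V_J .
\end{equation}

\smallskip
\emph{Step 4: the outer bound.}
For $j<J$, the set $Y_{j+1}$ is empty. So \eqref{e_flux} and \eqref{e_fine} give $v_j\le C_3\ln\ell\cdot(v_{j+1}-v_j)$. Since $v_0=1$,
\[
v_J\ge\Bigl(1+\frac1{C_3\ln\ell}\Bigr)^{J}\ge\exp\Bigl(\frac{c\,\ell}{\ln\ell}\Bigr).
\]
This is compatible with \eqref{e_thin} only if $\ell\le C$. Thus $\bar A\subseteq W(r+C_4)$, which proves the outer bound.

\smallskip
\emph{Step 5: the inner bound.}
Let $\delta(x)=r-s$ with $s\ge0$. By \eqref{e_odo}, Step~4, and Lemma~\ref{l_depth},
\[
u(x)\ge g_0e^{s}-C(1+s+C_4).
\]
The right side is positive for all $s\ge C_5$. Hence $W(r-C_5)\subseteq A$.
\end{proof}

\begin{corol}[of Theorem~\ref{t_hyp}]
\label{c_hyp}
On a Cayley graph of a non-elementary hyperbolic group, the Hausdorff distance between $R_n$ and $D_n$ is bounded uniformly in $n$ and in the rotors.
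\end{corol}

\begin{proof}
Let $x$ belong to one of the clusters, and let $p$ be the vertex at distance $i$ from $x$ on a geodesic $[o,x]$. By Theorem~\ref{t_hyp}, (H3), and \eqref{e_qi}, $\delta(p)\le\ln n+C-\lambda i$. For a suitable constant $i$, Theorem~\ref{t_hyp} places $p$ in both clusters. If $|x|<i$, use $o$ instead of~$p$.
\end{proof}

Together with the shape theorem for IDLA in \cite{BB07}, Theorem~\ref{t_hyp} confirms limit shape universality for non-elementary hyperbolic groups.

\section{Two similar groups}
\label{s_ex}

Delete the factor $\Z$ from \eqref{e_group}. The group $F_2\times\Z_q$, with generators $\{a^{\pm1},b^{\pm1}\}\times\Z_q$, is hyperbolic. If $w\in F_2$ has length $j\ge1$, then $g(o,(w,i))=\frac3{2q}\,3^{-j}$. So Green balls are ordinary balls up to a bounded error, and Theorem~\ref{t_hyp} determines the radii of both deterministic clusters. Table~\ref{ta} compares these radii with the bounds that Theorems~\ref{t_counter} and~\ref{t_upper} give for the group \eqref{e_group}.

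\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Group & $\rad D_n$ & Maximum of $\rad R_n$ over all rotors\\
\hline
$F_2\times\Z_q$ & $\log_3n+O(1)$ & $\log_3n+O(1)$\\
$F_2\times\Z\times\Z_q$ & at most $11\ln n$ & between $\frac{q-1}8\ln n$ and $807\,q\ln n$\\
\hline
\end{tabular}
\caption{Radii of the clusters for a fixed odd $q\ge3$ and large $n$.\label{ta}}
\end{table}

Thus a large degree alone does not destroy universality. The counterexample also needs a direction along which exponentially many streams can travel side by side.

The initial rotors in Theorem~\ref{t_counter} are specially chosen, as the lattice theorem of \cite{LP09} and Theorem~\ref{t_hyp} allow. We do not know whether universality can fail on a Cayley graph when all rotors start at the same generator or at independent uniformly random generators.

\end{document}
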